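\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{A short proof of Bertoin's equation\\ for the area of a self-similar fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\one{{\bf 1}}
\def\m{{\mathcal P}_{\rm m}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Bertoin showed that the law of the area of a self-similar fragmentation with
negative index is the unique solution of an integro-differential equation.
We give a short proof which treats all dislocation measures at once.
The equation is obtained by differentiating the branching property of the
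underlying homogeneous fragmentation at time $0$. Uniqueness follows from a
maximum principle, and requires only a first moment.
\end{abstract}

{\bf Key words:} Self-similar fragmentation, area, dislocation measure,
maximum principle.

\section{Introduction}

The moments of the area under a standard Brownian excursion obey a quadratic
recursion, found by Tak\'acs \cite{Tak}. Bertoin \cite{Area} explained this
recursion by slicing the excursion at increasing heights. The intervals on
which the path exceeds the level $t$ break into smaller ones as $t$ grows, their
lengths form a self-similar fragmentation with index $-1/2$, and the area is the
time integral of their total length. He then studied the same integral
$$A=\int_0^\infty\sum_{i\geq1}X_i(t)\,\d t$$
for any self-similar fragmentation $\X$ with negative index and no erosion,
and characterized its law by an equation involving the dislocation measure $\nu$.

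The proof in \cite{Area}, which is the only one we know of, begins with finite
$\nu$, where one can condition on the first dislocation. An infinite $\nu$ is
then truncated. This calls for a limit theorem for the areas of the truncated
processes, and for estimates which are uniform in the truncation and rest on the
tagged fragment and on exponential functionals of subordinators. A further
approximation enlarges the class of test functions, and uniqueness is reduced to
a moment problem.

Our starting point is that there is no need to wait for a first dislocation.
On the time scale of the homogeneous fragmentation $\Y$ from which $\X$ is built,
the area accumulated during a short time $t$ is about $t$, and the law of the
remaining area is an explicit function of $\Y(t)$. The equation is the first order
term of this decomposition as $t\to0$. To compute it we need a single lemma,
stating that the law of $\Y(t)$, divided by $t$, tends to $\nu$. Neither $\nu$
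nor the test function is truncated, and the moments of $A$ are bounded in one
line. For uniqueness, we compare two solutions at a point where their
log-Laplace transforms, suitably normalized, are furthest apart.

Several ingredients have earlier sources. The expression \eqref{hom} of $A$ in
terms of $\Y$ and the jump rates \eqref{rates} are both used in \cite{Area}, to
prove the limit theorem mentioned above, and a version of the bound \eqref{gbound}
appears there too. Small-time limits like that of Lemma \ref{L1} were used by
Miermont \cite{Mi} to identify dislocation measures, and our proof of the lemma
adapts the classical argument behind Kingman's correspondence \cite{Ki}.
The generator of a fragmentation on multiplicative functions was computed by
Bertoin and Rouault; see Section 3 of Basdevant \cite{Bas}, who deduces another
integro-differential equation from it. Finally, dividing the difference of two
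Laplace transforms by their argument is a familiar device for the smoothing
transform \cite{Big,DL}. We do not rely on these works for any step: the only
facts about fragmentations that we take for granted belong to the construction
of $\X$, and are listed in Section 3.1.

Section 2 states the theorem and Section 3 proves it, with the proof of the lemma
coming last.

\section{Main result}

Let $\m$ be the set of sequences $\x=(x_1,x_2,\ldots)$ with
$x_1\geq x_2\geq\ldots\geq0$ and $\sum_i x_i\leq1$, and put $\one=(1,0,\ldots)$.
A dislocation measure is a measure $\nu$ on $\m$ such that
\begin{equation}\label{nu}
\nu(\{\one\})=0\qquad\hbox{and}\qquad 0<\int_{\m}(1-x_1)\,\nu(\d\x)<\infty\,.
\end{equation}
It may be infinite, and it may charge sequences with $\sum_i x_i<1$.

We fix $\alpha<0$ and set $\beta=1-\alpha>1$. If $\mu$ is a probability measure
on $\R_+$, we write $\langle\mu,f\rangle=\int f\,\d\mu$, and we define $\mu_\x$
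as the law of
$$\sum_{i\geq1}x_i^\beta V_i\,,\qquad
\hbox{where $V_1,V_2,\ldots$ are independent with law $\mu$.}$$
In a fragmentation with index $\alpha$, starting from a mass $x$ rather than $1$
multiplies masses by $x$ and durations by $x^{-\alpha}$, and distinct fragments
evolve independently. So if $\eta$ is the law of the area when the initial state
is $\one$, then $\eta_\x$ is its law when the initial state is $\x$.

\begin{theorem}\label{T1}
Let $\eta$ be the law of the area $A$ of a self-similar fragmentation $\X$ started
from $\one$, with index $\alpha<0$, dislocation measure $\nu$ and no erosion.

\noindent{\rm (i)} If $f:\R_+\to\R$ is of class ${\mathcal C}^1$ and
$f'(y)=O(y^p)$ at infinity for some $p>0$, then $\mu=\eta$ satisfies
\begin{equation}\label{main}
\langle\mu,f'\rangle=\int_{\m}\nu(\d\x)
\left(\langle\mu,f\rangle-\langle\mu_\x,f\rangle\right),
\end{equation}
and all the integrals converge absolutely.

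\noindent{\rm (ii)} Conversely, if a probability measure $\mu$ on $\R_+$ with
finite mean satisfies \eqref{main} for $f(a)=a$ and for $f(a)=\e^{-qa}$, $q>0$,
then $\mu=\eta$.
\end{theorem}

The mean of $\mu$ is one of the terms of \eqref{main} when $f(a)=a$, so it is
finite for every solution in the sense of (i). Hence this statement contains the
main theorem of \cite{Area}. Part (ii) is slightly stronger than the uniqueness
proved there, which uses moments of all orders.

\section{Proof of Theorem \ref{T1}}

We first recall how $\X$ is constructed and state the lemma. We then derive the
equation, prove uniqueness, and finally prove the lemma.

Throughout, $\m$ carries the topology of coordinatewise convergence, for which it
is compact and metrizable. For $r>1$ we set $\sigma_r(\x)=\sum_i x_i^r$.
Since $x_i\leq1/i$ on $\m$, dominated convergence gives
\begin{equation}\label{cont}
\sum_i|x_i^r-y_i^r|\longrightarrow0\qquad\hbox{as }\y\to\x\,;
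\end{equation}
in particular $\sigma_r$ is continuous. From $x_1^r\leq\sigma_r(\x)\leq x_1^{r-1}$
we get
\begin{equation}\label{sig}
1-x_1^{r-1}\leq1-\sigma_r(\x)\leq r(1-x_1)\,.
\end{equation}
Thus $\sigma_r(\x)<1$ for $\x\neq\one$, and by \eqref{nu},
$$c=\int_{\m}(1-\sigma_\beta(\x))\,\nu(\d\x)\in(0,\infty)\,.$$

\subsection{The homogeneous fragmentation}

Let $\Y=(\Y(t),t\geq0)$ be the homogeneous fragmentation started from $\one$,
with dislocation measure $\nu$ and no erosion. We use the following three standard
facts; see \cite{Be1} and Chapter 3 of \cite{RFCP}.

\medskip
\noindent{\bf (a) Branching.} Given $\Y(t)=\x$, the process $\Y(t+\cdot)$ is
distributed as the ranked family of the terms of
$x_1\Y^{(1)}(\cdot),x_2\Y^{(2)}(\cdot),\ldots$, where the $\Y^{(i)}$ are
independent copies of $\Y$.

\medskip
\noindent{\bf (b) Definition of $\nu$} (\cite{RFCP}, Proposition 3.2 and
Theorem 3.1). In the paintbox based on $\x$, each integer independently receives
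the colour $i\geq1$ with probability $x_i$, and no colour with probability
$1-\sum_i x_i$. Integers of the same colour form a block, and uncoloured integers
are singletons. Let $\varrho_\x(\gamma)$ be the probability that this induces the
partition $\gamma$ on $\{1,\ldots,n\}$. If $\gamma$ has at least two blocks, then
\begin{equation}\label{rates}
\lim_{t\to0+}t^{-1}\,\E\left(\varrho_{\Y(t)}(\gamma)\right)
=\int_{\m}\varrho_\x(\gamma)\,\nu(\d\x)\,.
\end{equation}
Indeed, the expectation is the probability that the partition-valued version of
$\Y$, restricted to $\{1,\ldots,n\}$, is in state $\gamma$ at time $t$. This
restriction is a finite Markov chain, and $\nu$ is defined by the requirement that
its jump rate from the one-block partition to $\gamma$ be the right-hand side.

\medskip
\noindent{\bf (c) Construction of $\X$} (\cite{Be1}; see also \cite{RFCP},
Theorem 3.3). One can realize $\Y(s)$ as the ranked lengths of the components of an
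open set $O(s)\subseteq(0,1)$ which decreases with $s$. Let $I_u(s)$ be the
component containing $u$, taken to be empty if $u\notin O(s)$ or $s=\infty$, and let
$$T_u(t)=\inf\left\{s\geq0:\int_0^s|I_u(r)|^{-\alpha}\,\d r>t\right\}.$$
Then $\X$ can be realized as the process of the ranked lengths of the components
of $\theta(t)=\bigcup_u I_u(T_u(t))$.

\medskip
In (c), two points which lie in the same interval have had the same clock so far.
Therefore, if $F(u)=\int_0^\infty|I_u(s)|^{-\alpha}\,\d s$, the point $u$ belongs
to $\theta(t)$ for $t<F(u)$ and does not for $t>F(u)$. Applying Tonelli's theorem
twice, we find
\begin{equation}\label{hom}
A=\int_0^1F(u)\,\d u=\int_0^\infty Z(s)\,\d s\,,
\qquad\hbox{where } Z(s)=\sigma_\beta(\Y(s))\in[0,1]\,.
\end{equation}

The lemma extends \eqref{rates} to more general functions. Its proof, in
Section 3.4, uses no property of $\Y$ other than (b).

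\begin{lemma}\label{L1}
Let $g:\m\to\R$ be continuous, with $|g(\x)|\leq K(1-x_1)$ for some constant $K$.
Then
$$\lim_{t\to0+}t^{-1}\,\E\left(g(\Y(t))\right)=\int_{\m}g(\x)\,\nu(\d\x)\,.$$
\end{lemma}

\subsection{The equation}

We begin with the moments of $A$. By (a), $\E(Z(t+s))=\E(Z(t))\,\E(Z(s))$, and
Lemma \ref{L1} for $g=1-\sigma_\beta$ gives $\E(Z(t))=1-ct+o(t)$. Hence
$\E(Z(t))=\e^{-ct}$. Set $B_t=\int_0^tZ(s)\,\d s$. As $B_t\leq t$, we have for
every integer $k\geq1$
\begin{equation}\label{mom}
\E(A^k)=\E\int_0^\infty kB_t^{k-1}Z(t)\,\d t
\leq\int_0^\infty kt^{k-1}\e^{-ct}\,\d t<\infty\,.
\end{equation}

\noindent{\bf Proof of Theorem \ref{T1}(i):}\hskip10pt
Choose $C$ and $p\geq1$ such that $|f'(y)|\leq C(1+y)^p$ on $\R_+$. Let
$S_\x=\sum_i x_i^\beta A_i$, where the $A_i$ are independent copies of $A$.
Minkowski's inequality gives $\|S_\x\|_r\leq\|A\|_r<\infty$ for every $r\geq1$.
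So $f'(A)$, $f(A)$ and $f(S_\x)$ are integrable, and we may define
$$g(\x)=\langle\eta,f\rangle-\langle\eta_\x,f\rangle
=\E\left(f(S_\one)-f(S_\x)\right).$$
Since $|f(a)-f(b)|\leq C(1+a+b)^p|a-b|$, the Cauchy--Schwarz and Minkowski
inequalities yield
$$|g(\x)-g(\y)|\leq C\left(1+2\|A\|_{2p}\right)^p\|S_\x-S_\y\|_2
\leq C'\sum_i|x_i^\beta-y_i^\beta|$$
for a constant $C'$. By \eqref{cont}, $g$ is continuous. Taking $\y=\one$, we get
\begin{equation}\label{gbound}
|g(\x)|\leq C'\Big(1-x_1^\beta+\sum_{i\geq2}x_i\Big)\leq C'(\beta+1)(1-x_1)\,.
\end{equation}
Thus $g$ is $\nu$-integrable and Lemma \ref{L1} applies to it.

By (a) and \eqref{hom}, the conditional law of $A-B_t=\int_t^\infty Z(s)\,\d s$
given $\Y(t)=\x$ is $\eta_\x$. Consequently
$$\frac{\E\left(g(\Y(t))\right)}{t}=\frac{\E\left(f(A)-f(A-B_t)\right)}{t}
=\E\left(\frac{B_t}{t}\int_0^1f'(A-vB_t)\,\d v\right).$$
Let $t\to0+$. The left-hand side tends to $\int g\,\d\nu$ by Lemma \ref{L1}.
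On the right, $B_t/t$ lies in $[0,1]$ and has mean $(1-\e^{-ct})/(ct)$, so it
tends to $1$ in probability. The inner integral tends to $f'(A)$ and is bounded
in absolute value by the integrable variable $C(1+A)^p$. By dominated convergence,
the right-hand side tends to $\E(f'(A))$, which proves \eqref{main}. \QED

\subsection{Uniqueness}

\noindent{\bf Proof of Theorem \ref{T1}(ii):}\hskip10pt
The mean of $\mu_\x$ is $\sigma_\beta(\x)$ times that of $\mu$, so \eqref{main}
for $f(a)=a$ says that $\mu$ has mean $1/c$. Hence the continuous function
$\kappa(q)=-\log\int\e^{-qa}\mu(\d a)$ satisfies $0\leq\kappa(q)\leq q/c$, and
$\kappa(q)/q\to1/c$ as $q\to0+$. For $f(a)=\e^{-qa}$, equation \eqref{main}
multiplied by $-\e^{\kappa(q)}$ reads
\begin{equation}\label{lap}
q=\int_{\m}\left(\e^{\Delta(q,\x)}-1\right)\nu(\d\x)\,,
\qquad\hbox{where }\Delta(q,\x)=\kappa(q)-\sum_i\kappa(x_i^\beta q)\,.
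\end{equation}

Let $\tilde\mu$ be a second measure fulfilling the assumptions of (ii), with
associated functions $\tilde\kappa$ and $\tilde\Delta$. The function
$D(q)=(\kappa(q)-\tilde\kappa(q))/q$, with $D(0)=0$, is continuous on $\R_+$.
Suppose that $D(Q)>0$ for some $Q$, and let $q>0$ be a point at which $D$ attains
its maximum over $[0,Q]$. Then for every $\x\neq\one$,
$$\Delta(q,\x)-\tilde\Delta(q,\x)
=q\Big(D(q)-\sum_i x_i^\beta D(x_i^\beta q)\Big)
\geq qD(q)\left(1-\sigma_\beta(\x)\right)>0\,.$$
So the integral in \eqref{lap} is strictly larger for $\mu$ than for $\tilde\mu$,
although both are equal to $q$. This contradiction shows that $D\leq0$, and by
symmetry $D=0$. Thus $\mu=\tilde\mu$, and by (i) we may take $\tilde\mu=\eta$. \QED

\medskip
The exponential test functions alone would not determine $\eta$ among all
probability measures. If $\sum_i x_i=1$ for $\nu$-almost every $\x$, then $\Delta$
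is unchanged $\nu$-almost everywhere when $q^{1/\beta}$ is added to $\kappa(q)$,
that is, when an independent positive stable variable of index $1/\beta$ is added
to $A$. See \cite{AM} for this phenomenon in discrete time.

\subsection{Proof of Lemma \ref{L1}}

Put $w=1-\sigma_2$, so that $1-x_1\leq w(\x)\leq2(1-x_1)$ by \eqref{sig}, and
consider the finite measures on $\m$
$$\lambda_t(\d\x)=t^{-1}w(\x)\,\P(\Y(t)\in\d\x)
\qquad\hbox{and}\qquad\lambda(\d\x)=w(\x)\,\nu(\d\x)\,.$$
Let $h=\sigma_{k_1}\cdots\sigma_{k_j}$, where $j\geq0$ and $k_1,\ldots,k_j\geq2$
are integers. Pick disjoint subsets of $\{3,4,\ldots\}$ with sizes
$k_1,\ldots,k_j$. In the paintbox based on $\x$, the event that each of these sets
lies within a block, while $1$ and $2$ lie in different blocks, has probability
$h(\x)w(\x)$. So $h(\x)w(\x)$ is the sum of $\varrho_\x(\gamma)$ over a fixed finite
family of partitions $\gamma$, each with at least two blocks, and \eqref{rates} gives
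$$\lim_{t\to0+}\langle\lambda_t,h\rangle=\langle\lambda,h\rangle\,.$$
In particular the total masses converge (take $j=0$).

These products $h$ span an algebra of continuous functions on the compact space
$\m$ which contains the constants. It separates points, because
$x_1=\lim_k\sigma_k(\x)^{1/k}$, then $x_2=\lim_k(\sigma_k(\x)-x_1^k)^{1/k}$, and so
on. By the Stone--Weierstrass theorem, $\lambda_t$ converges weakly to $\lambda$.

The function $g/w$, given the value $0$ at $\one$, is bounded by $K$ in absolute
value and is continuous outside the $\lambda$-null set $\{\one\}$. Therefore
$\langle\lambda_t,g/w\rangle\to\langle\lambda,g/w\rangle$. As $g(\one)=0$, this is
the assertion of the lemma. \QED

\end{document}
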